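\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}
\newenvironment{proofcl}{\noindent\emph{Proof.}\ }{\hfill$\diamond$\vspace{1em}}

\title{A short proof of the characterization of path graphs\\
by forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\'ev\^eque, Maffray and Preissmann found all the minimal graphs that are
not intersection graphs of subpaths of a tree. We give a short proof of
their theorem. It reduces the problem to $2$-coloring the components left
by one well-chosen separator, and reads the forbidden subgraphs off an odd
cycle.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and ``contains'' always refers to induced
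subgraphs. A graph is \emph{chordal} if it contains no \emph{hole}, that
is, no chordless cycle on four or more vertices. A \emph{model} of a graph
$G$ consists of a tree $T$ and a subpath $P_v$ of $T$ for each vertex $v$ of
$G$, such that distinct vertices $u,v$ are adjacent exactly when $P_u$ and
$P_v$ share a node. The graphs that have a model are the \emph{path
graphs}. They are chordal~\cite{Gav74}. Those that have a model in which
$T$ is a path are the \emph{interval graphs}.

Lekkerkerker and Boland~\cite{LB62} listed the minimal graphs that are not
interval graphs, and Renz~\cite{Ren70} raised the same problem for path
graphs. It was solved by L\'ev\^eque, Maffray and Preissmann~\cite{LMP09},
whose graphs and families $F_0,\ldots,F_{16}$ are described in
Section~\ref{sec:list}.

\begin{theorem}[\cite{LMP09}]\label{th:main}
The path graphs are exactly the graphs that contain none of
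$F_0,\ldots,F_{16}$.
\end{theorem}

The proof in~\cite{LMP09} develops two special kinds of simplicial
vertices, deletes such a vertex, and rearranges a clique tree of the
remaining graph in several stages. We know of no other proof. Monma and
Wei~\cite{MW86} had characterized path graphs by a coloring condition, with
an unbounded number of colors, on the pieces attached to a separating
clique. Apollonio and Balzotti~\cite{AB22} reduced that condition to
$2$-coloring subproblems and determined its obstructions, which are
subgraphs of auxiliary graphs and not of $G$. Mouatadid and
Robere~\cite{MR15} characterized path graphs by the absence of ``sun
systems'' with a non-bipartite auxiliary graph; one direction of their
result is deduced from Theorem~\ref{th:main}.

Our proof has two steps. First, at a minimal separator two colors suffice:
in a minimal counterexample, a certain conflict graph on the components
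must have an odd cycle, unless the separator merely cuts off one vertex.
Second, we take a separator that is inclusionwise minimal among those not
of this exceptional kind. Then every component is either attached to the
whole separator or is a single vertex, and the odd cycle displays a
forbidden subgraph. Apart from the definitions, we use only the clique tree
theorem for chordal graphs and the theorem of Lekkerkerker and Boland.

Several ideas are borrowed. The conflict relation is essentially the
antipodality relation of~\cite{MW86}, and Lemmas~\ref{lem:nec}
and~\ref{lem:glue} are a two-color variant of the separator theorem proved
there. Odd cycles in auxiliary graphs occur in~\cite{LMP09,AB22,MR15}, and
our division into cases parallels the one used in~\cite{MR15} to show that
sun systems with such a cycle are not path graphs. Lemma~\ref{lem:AT} is
from~\cite{LMP09}, and we include its short proof. What appears to be new
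is the choice of separator, and the resulting derivation of the list.

\section{Separators in chordal graphs}

For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ that
have a neighbor in $X$, and $N[v]=N(v)\cup\{v\}$. The \emph{trace} on $X$ of
a vertex $x\notin X$ is $N(x)\cap X$. The vertex $x$ is \emph{complete} to
$X$ if its trace is $X$, and it \emph{splits} $X$ if its trace is neither
$\emptyset$ nor $X$. A set splits $X$ if one of its vertices does. A
\emph{hook} on $X$ is an edge $xy$, written in this order, such that $x$
splits $X$ and $y$ is complete to $X$.

A component $C$ of $G\setminus S$ is \emph{full} if $N(C)=S$, and $S$ is a
\emph{separator} if it has at least two full components. (These sets are
also known as minimal vertex separators.) In a chordal graph a separator is
a clique: two nonadjacent vertices of it, joined by shortest paths through
two full components, would lie on a hole. By a theorem of
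Gavril~\cite{Gav74}, a chordal graph has a \emph{clique tree}, that is, a
tree on its maximal cliques in which the cliques containing any given
vertex induce a subtree.

\begin{lemma}\label{lem:chordal}
Let $G$ be chordal.
\begin{enumerate}
\item[(a)] Let $P$ be a chordless path, and let $s,t$ be equal or adjacent
vertices outside $P$, with $s$ adjacent to one end of $P$ and $t$ to the
other. Then every vertex of $P$ is adjacent to $s$ or $t$.
\item[(b)] Let $C$ be a connected set and $K\subseteq N(C)$ a clique. Then
some vertex of $C$ is complete to $K$. If $x\in C$ splits $K$, then $C$
contains a hook $x_0y$ on $K$ such that the trace of $x_0$ includes that
of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise take a maximal subpath with no neighbor of $s$ or $t$. With
the two vertices next to it on $P$, and one or both of $s,t$, it forms a
hole.

(b) Let $y\in C$ have the most neighbors in $K$, and suppose that it misses
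$t\in K$. Take a shortest path from $y$ to $t$ with interior in $C$.
By~(a), the vertex before $t$ is adjacent to all neighbors of $y$ in $K$,
as well as to $t$, a contradiction. For the second assertion, take the last
edge of a shortest path in $C$ from $x$ to a vertex complete to $K$.
By~(a), all vertices of this path are complete to the trace of $x$.
\end{proof}

Let $S$ be a clique. Two distinct components $C,D$ of $G\setminus S$
\emph{conflict} if $C$ splits $N(D)$ and $D$ splits $N(C)$. This relation
defines the \emph{conflict graph} of $S$, whose vertices are the components
of $G\setminus S$. Given a model and a connected set $C$, let $T_C$ be the
subtree formed by the paths $P_v$ with $v\in C$. Different components of
$G\setminus S$ have disjoint subtrees.

\begin{lemma}\label{lem:nec}
In a path graph, the conflict graph of every separator $S$ is bipartite.
\end{lemma}

\begin{proof}
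Fix a model and two full components $A,B$. Let $e$ be the edge of $T$ that
leaves $T_A$ towards $T_B$. Every $P_s$ with $s\in S$ contains $e$, and
every component has its subtree on one side of $e$. Suppose that two
conflicting components $C,D$ are on the same side. Root that side at the
end $r$ of $e$; there, each $P_s$ is a path descending from $r$. The top
nodes $c$ of $T_C$ and $d$ of $T_D$ both lie on $P_s$ for any $s$ in the
nonempty set $N(C)\cap N(D)$. Say $c$ is above $d$. Since $T_C$ is
connected and avoids $d$, it has no node below $d$. Every $P_s$ with
$s\in N(D)$ passes through $d$, so it meets $T_C$ in the same nodes as the
path from $r$ to $d$ does. Thus $C$ does not split $N(D)$, a contradiction.
\end{proof}

For a component $C$ of $G\setminus S$, let $C^+$ be the subgraph induced by
$C\cup N(C)$ together with a new vertex whose neighborhood is $N(C)$.

\begin{lemma}\label{lem:glue}
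Let $S$ be a clique of $G$ whose conflict graph is bipartite. If $C^+$ is a
path graph for every component $C$ of $G\setminus S$, then $G$ is a path
graph.
\end{lemma}

\begin{proof}
Say that a model is \emph{rooted for} a clique $K$ if some node, the
\emph{root}, is an end of $P_s$ for all $s\in K$. For each component $C$,
the subgraph induced by $C\cup N(C)$ has a model rooted for $N(C)$. Indeed,
in a model of $C^+$, the edge that leaves $T_C$ towards the path of the new
vertex lies on $P_s$ for all $s\in N(C)$, and we delete this edge and
everything beyond it.

Consider one color class of the conflict graph. Order its members $C$ by
nonincreasing $|N(C)|$, and in case of a tie put first those $C$ that do
not split $N(C)$. We claim that if $C$ precedes $D$, then $C$ does not
split $N(D)$. Suppose it does. Then $D$ has a neighbor in $N(C)$ but does
not split $N(C)$, so $N(C)\subseteq N(D)$, and equality holds by the
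ordering. Now $C$ splits $N(C)$ and $D$ does not split $N(D)$, contrary to
the rule for ties.

Start with the one-node model of $S$, and add the members of the class in
order, keeping the model rooted for $S$. When $D$ is to be added, the claim
shows that all vertices of $N(D)$ have the same closed neighborhood in the
graph built so far. So we may give all of them the path $P$ of one of them.
(If $N(D)=\emptyset$, let $P$ be the root.) Take a model of $D\cup N(D)$
rooted for $N(D)$, and join its root by an edge to the end of $P$ farthest
from the current root. For each $s\in N(D)$, concatenate the two paths of
$s$ through this edge. This adds $D$ as required.

Finally, join the roots obtained for the two color classes by an edge, and
concatenate the two paths of each $s\in S$. The result is a model of $G$.
\end{proof}

\section{Forbidden induced subgraphs}\label{sec:list}

An \emph{asteroidal triple} consists of three pairwise nonadjacent vertices
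such that, for each of them, say $w$, the other two are joined by a path
that avoids $N[w]$. The \emph{long claw} is $K_{1,3}$ with every edge
subdivided once. The \emph{umbrella} consists of a chordless path on five
vertices, a vertex complete to it, and a pendant vertex attached to the
middle of the path. Nets and tents are built on a chordless path
$x$-$y_1$-$\cdots$-$y_k$-$x'$. For a \emph{net} ($k\ge2$), add a vertex $b$
adjacent to $y_1,\ldots,y_k$ and a vertex $w$ adjacent only to $b$. For a
\emph{tent} ($k\ge1$), add a triangle $a,b,w$, with $a$ adjacent to
$x,y_1,\ldots,y_k$ and $b$ adjacent to $y_1,\ldots,y_k,x'$.

\begin{theorem}[Lekkerkerker and Boland~\cite{LB62}]\label{th:LB}
No interval graph has an asteroidal triple. The minimal graphs that are not
interval graphs are the holes, the long claw, the umbrella, the nets and
the tents.
\end{theorem}

Here, in words, is the list of~\cite{LMP09}.
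\begin{itemize}
\item $F_0$ is the family of holes.
\item $F_1,\ldots,F_5$ arise by adding a universal vertex to the long claw,
the umbrella, a tent with $k\le2$, or a net. The nets give the family
$F_5$.
\item $F_6$ and $F_7$ consist of a clique $S$ and three disjoint hooks
$x_iy_i$ on $S$, with no edge between different hooks, where each $x_i$ has
just one neighbor in $S$. In $F_6$, $|S|=2$ and these three neighbors are
not all equal. In $F_7$, $|S|=3$ and they are distinct.
\item $F_{10}$ is the family of tents with $k\ge3$. Adding one or both of
the edges $xy_2$, $x'y_2$ to the tent with $k=3$ gives $F_9$ or $F_8$,
respectively.
\item A \emph{chain} of length $p$ is a clique $K=\{s_0,\ldots,s_p\}$ and a
stable set $\{v_1,\ldots,v_p\}$, where $v_i$ has trace $\{s_{i-1},s_i\}$ on
$K$. Each of $F_{11},\ldots,F_{16}$ consists of a chain and some disjoint
chordless paths, with no edges to one another or to the $v_i$. The table
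describes each path by the sequence of the traces of its vertices on $K$.
\end{itemize}
\[
\begin{array}{c|c|l|c}
 & p & \text{added paths} & \text{vertices}\\ \hline
F_{11} & \text{even},\ \ge2 & (K),\quad (K),\quad (\{s_0,s_p\}) & 2p+4\\
F_{12} & \text{even},\ \ge2 & (K),\quad (\{s_0,s_p\},K) & 2p+4\\
F_{13} & \text{even},\ \ge2 & (K),\quad (\{s_0\},K,K\setminus s_p) & 2p+5\\
F_{14} & \text{even},\ \ge2 & (K),\quad (\{s_0\},K,\{s_p\}) & 2p+5\\
F_{15} & \text{even},\ \ge2 & (K),\quad (\{s_0\},K,K,\{s_p\}) & 2p+6\\
F_{16} & \text{odd},\ \ge3 & (\{s_0\},K),\quad (\{s_p\},K) & 2p+5
\end{array}
\]

\begin{theorem}\label{th:easy}
None of $F_0,\ldots,F_{16}$ is a path graph.
\end{theorem}

\begin{proof}
Holes are not chordal. If a path graph has a universal vertex $z$, then
intersecting all paths with $P_z$ gives an interval model, by the Helly
property of subtrees. So Theorem~\ref{th:LB} excludes $F_1,\ldots,F_5$. For
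the others we use Lemma~\ref{lem:nec}. The clique $S$ in $F_6,F_7$, and the
clique $S=\{a,b,y_2\}$ in $F_8,F_9,F_{10}$, are separators with three
pairwise conflicting components. In $F_{11},\ldots,F_{16}$ take the
separator $S=K$. Then $v_1,\ldots,v_p$ form a path in the conflict graph.
It is closed into an odd cycle by the last added path or, in $F_{16}$, by
the two added paths.
\end{proof}

The next two lemmas collect some consequences of excluding the first part
of the list. In both, $G$ contains none of $F_0,\ldots,F_{10}$.

\begin{lemma}\label{lem:AT}
No vertex of $G$ is complete to an asteroidal triple.
\end{lemma}

\begin{proof}
Suppose that $z$ is such a vertex, and take the three paths of the triple
to be chordless. They avoid $z$, so they lie in $N(z)$ by
Lemma~\ref{lem:chordal}(a). By Theorem~\ref{th:LB}, $N(z)$ contains a long
claw, an umbrella, a net or a tent. This graph is an $F_{10}$, or forms one
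of $F_1,\ldots,F_5$ with $z$.
\end{proof}

\begin{lemma}\label{lem:hooks}
Let $a,b,w$ be a triangle of $G$, and let $xy$ and $x'y'$ be hooks on
$\{a,b\}$ that lie in the same component of $G\setminus N[w]$. Then $y$ and
$y'$ are equal or adjacent.
\end{lemma}

\begin{proof}
Otherwise $G\setminus N[w]$ contains a chordless path
$y_1$-$\cdots$-$y_k$ from $y$ to $y'$ with $k\ge3$. Choose the hooks and
the path with $k$ minimum. By Lemma~\ref{lem:chordal}(a), every $y_i$ is
complete to $\{a,b\}$. Say $x$ is adjacent to $a$ and not to $b$. The
common neighbors of $x$ and $b$ form a clique, as $G$ is chordal. So the
only neighbors of $x$ on the path are $y_1$ and possibly $y_2$, and by
minimality $xy_2$ can be an edge only when $k=3$. The symmetric statement
holds for $x'$; in particular $x\ne x'$.

If $x'$ is adjacent to $b$, then $xx'$ is not an edge, since it would close
the hole $x$-$a$-$b$-$x'$. So we have $F_8$, $F_9$ or $F_{10}$. If $x'$ is
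adjacent to $a$, then $xx'$ is not an edge, since it would close the hole
$x$-$y_1$-$b$-$y_k$-$x'$. The paths $x$-$y_1$-$b$-$w$, $x'$-$y_k$-$b$-$w$
and $x$-$y_1$-$\cdots$-$y_k$-$x'$ then show that $x,x',w$ is an asteroidal
triple, and $a$ is complete to it. This contradicts Lemma~\ref{lem:AT}.
\end{proof}

\section{Characterization of path graphs}

\paragraph*{Proof of Theorem~\ref{th:main}}
Induced subgraphs of path graphs are path graphs, so Theorem~\ref{th:easy}
gives one direction. For the other, let $G$ be a smallest graph that
contains none of $F_0,\ldots,F_{16}$ and is not a path graph. It is chordal
and connected. Call a separator $S$ \emph{trivial} if $G\setminus S$ has
exactly two components and one of them is a single vertex $v$. In that case
$N(v)=S$ and $G\setminus N[v]$ is connected.

\begin{claim}
$G$ has a nontrivial separator.
\end{claim}

\begin{proofcl}
Suppose not. Let $QQ'$ be an edge of a clique tree, and let $S=Q\cap Q'$.
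The vertices outside $S$ that occur on one side of this edge are distinct
from, and nonadjacent to, those that occur on the other side. Also
$Q\setminus S$ and $Q'\setminus S$ are nonempty and complete to $S$. So $S$
is a separator. As it is trivial, one side consists of a single clique
$N[v]$, with $G\setminus N[v]$ connected. This holds for every edge, so the
tree is a star. Since $G$ is not a path graph, the cliques containing some
vertex $z$ do not form a path, so $z$ lies in three leaves
$N[u],N[v],N[w]$ of this kind. Then $u,v,w$ is an asteroidal triple,
contrary to Lemma~\ref{lem:AT}.
\end{proofcl}

Let $S$ be \emph{inclusionwise minimal among the nontrivial separators},
and let $H$ be its conflict graph. By Lemma~\ref{lem:chordal}(b), every
full component has a vertex complete to $S$.

\begin{claim}\label{cl:odd}
$H$ is not bipartite.
\end{claim}

\begin{proofcl}
Given a component $C$, take a vertex $q$ complete to $S$ in a full
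component other than $C$. Then $C\cup N(C)\cup\{q\}$ induces $C^+$, and it
is not all of $G$ because $S$ is nontrivial. So $C^+$ is a path graph, and
the claim follows from Lemma~\ref{lem:glue}.
\end{proofcl}

\begin{claim}\label{cl:rays}
Every component of $G\setminus S$ that is not full is a single vertex $v$,
and $G\setminus N[v]$ is connected. The neighborhoods of these vertices are
pairwise incomparable.
\end{claim}

\begin{proofcl}
Let $C$ be such a component. The nonempty set $S\setminus N(C)$ and all
full components of $G\setminus S$ lie in one component $D$ of
$G\setminus N(C)$, and $N(D)=N(C)$. So $N(C)$ is a separator, and it is
trivial by the choice of $S$. Since $|D|\ge2$, we get $C=\{v\}$ and
$G\setminus N[v]=D$. Another such vertex $u$ with $N(u)\subseteq N(v)$
would be isolated in $D$, which is impossible.
\end{proofcl}

Call these vertices \emph{rays}.

\begin{claim}\label{cl:two}
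Let $u,v$ be distinct rays. A vertex $x\notin S$ with a neighbor in
$N(u)\cap N(v)$ is complete to $N(u)$ or to $N(v)$. In particular, no
vertex outside $S$ splits $N(u)\cap N(v)$, and no three rays have a common
neighbor.
\end{claim}

\begin{proofcl}
If $x$ misses a vertex of $N(u)$ and a vertex of $N(v)$, then $u$ and $v$
are joined through these vertices by a path that avoids $N[x]$. As
$G\setminus N[u]$ and $G\setminus N[v]$ are connected, $u,v,x$ is an
asteroidal triple, contrary to Lemma~\ref{lem:AT}. The last assertion
follows by incomparability.
\end{proofcl}

The edges of $H$ are now easy to describe. Two rays conflict if and only if
they have a common neighbor. A full component conflicts with a ray $v$ if
and only if it splits $N(v)$. Two full components conflict if and only if
both split $S$.

By Claim~\ref{cl:odd}, $H$ has a chordless odd cycle $Z$. Every full
component on $Z$ splits $S$, so these components pairwise conflict. Hence
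either $Z$ consists of rays, or it consists of three full components, or it
consists of a path of rays and one or two full components. We obtain a
contradiction in each case.

\medskip\noindent
\emph{Case 1: $Z$ consists of rays.}
Choose a common neighbor for each pair of consecutive rays. By
Claim~\ref{cl:two}, each chosen vertex is adjacent to no other ray. The
rays of $Z$, the chosen vertices, and two vertices complete to $S$ from
different full components induce $F_{11}$.

\medskip\noindent
\emph{Case 2: $Z$ consists of three full components.}
By Lemma~\ref{lem:chordal}(b), they contain hooks $x_1y_1$, $x_2y_2$,
$x_3y_3$ on $S$, one in each. Let $K$ be a minimal subset of $S$ that is
split by each of $x_1,x_2,x_3$. If $|K|=2$, then $K$ and the hooks induce
$F_6$ or a long claw plus a universal vertex. So $|K|\ge3$. For every
$t\in K$, some $x_i$ does not split $K\setminus t$, and so has trace
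$\{t\}$ or $K\setminus t$ on $K$. Different vertices $t$ require different
$x_i$. Hence $K=\{t_1,t_2,t_3\}$, where $x_i$ has trace $\{t_i\}$ or
$K\setminus t_i$. If all three traces are singletons, we have $F_7$. So let
$x_3$, say, have trace $\{t_1,t_2\}$. Then $x_1y_1$ and $x_2y_2$ are hooks
on $\{t_1,t_2\}$, joined through $t_3$ in $G\setminus N[x_3]$. This
contradicts Lemma~\ref{lem:hooks}.

\medskip
In the remaining cases, let $v_1$-$\cdots$-$v_p$ be the path of rays of
$Z$, and let $A$ and $B$ be the full components that precede $v_1$ and
follow $v_p$ on $Z$. Thus $A=B$ if and only if $p$ is even.

\medskip\noindent
\emph{Case 3: $p=1$.}
Some $x\in A$ and $x'\in B$ split $N(v_1)$. They split a common pair
$\{a,b\}\subseteq N(v_1)$. Indeed, if $x$ splits $\{a,b\}$ and $x'$ does
not, then $x'$ splits both $\{a,c\}$ and $\{b,c\}$ for some $c\in N(v_1)$,
and $x$ splits one of these. By Lemma~\ref{lem:chordal}(b), both $A$ and
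$B$ contain a hook on $\{a,b\}$. As $G\setminus N[v_1]$ is connected, this
contradicts Lemma~\ref{lem:hooks}.

\medskip
From now on $p\ge2$. Choose $s_i\in N(v_i)\cap N(v_{i+1})$ for $1\le i<p$.
Choose $s_0\in N(v_1)$ such that $A$ splits $\{s_0,s_1\}$, and
$s_p\in N(v_p)$ such that $B$ splits $\{s_{p-1},s_p\}$. By
Claim~\ref{cl:two}, $s_0\notin N(v_2)$, $s_p\notin N(v_{p-1})$, and each
other $s_i$ is adjacent to only two rays. Since $Z$ is chordless, rays that
are not consecutive on it have no common neighbor. So
$K=\{s_0,\ldots,s_p\}$ and $v_1,\ldots,v_p$ form a chain. Traces are taken
on $K$ unless stated otherwise.

\medskip\noindent
\emph{Case 4: $p\ge3$ is odd.}
Take hooks $xy$ in $A$ and $x'y'$ in $B$ on $K$. Since $A$ splits none of
$N(v_2),\ldots,N(v_p)$, it does not split $K\setminus s_0$. So $x$ has
trace $\{s_0\}$ or $K\setminus s_0$. Likewise $x'$ has trace $\{s_p\}$ or
$K\setminus s_p$. If both traces are singletons, we have $F_{16}$. So by
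symmetry let $x$ have trace $K\setminus s_0$. Consider the chain of even
length formed by $K\setminus s_0$ and $v_2,\ldots,v_p$, together with $x$.
If $x'$ has trace $\{s_p\}$, adding the path $v_1$-$s_0$-$y'$-$x'$ gives
$F_{15}$. Otherwise, adding the path $v_1$-$s_0$-$x'$ gives $F_{13}$.

\medskip\noindent
\emph{Case 5: $p$ is even.}
Let $q$ be complete to $S$ and lie in a full component other than $A$.
Since $A$ splits no $N(v_i)$ with $1<i<p$, it does not split
$M=\{s_1,\ldots,s_{p-1}\}$. So the trace of a vertex of $A$ is a union of
some of the sets $\{s_0\}$, $M$, $\{s_p\}$. We exclude three possibilities.
\begin{itemize}
\item Suppose that $x\in A$ has trace $M$. For $p=2$ this contradicts
Claim~\ref{cl:two}. For $p\ge4$, the chain formed by $M$ and
$v_2,\ldots,v_{p-1}$, the vertex $x$, and the path
$v_1$-$s_0$-$s_p$-$v_p$ induce $F_{15}$.
\item Suppose that a vertex of $A$ has trace $\{s_0,s_p\}$. By
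Lemma~\ref{lem:chordal}(b), $A$ contains a hook $xy$ on $K$ in which $x$
has this trace. With the chain and $q$, it induces $F_{12}$.
\item Suppose that $x,x'\in A$ have traces $K\setminus s_0$ and
$K\setminus s_p$. They are nonadjacent, since otherwise
$x$-$s_p$-$s_0$-$x'$ is a hole. The paths $x$-$s_p$-$q$ and $x'$-$s_0$-$q$,
and a path from $x$ to $x'$ in $A$, show that $x,x',q$ is an asteroidal
triple. But $s_1$ is complete to it, contrary to Lemma~\ref{lem:AT}.
\end{itemize}
By symmetry we may therefore assume that all traces in $A$ are among
\[
\emptyset,\qquad K,\qquad \{s_0\},\qquad \{s_p\},\qquad K\setminus s_p .
\]
As $A$ splits $\{s_0,s_1\}$ and $\{s_{p-1},s_p\}$, it has a vertex $x$ with
trace $\{s_0\}$ and a vertex $x'$ with trace $\{s_p\}$ or
$K\setminus s_p$. Choose them and a path $x$-$y_1$-$\cdots$-$y_k$-$x'$ in
$A$ with $k\ge0$ minimum. Each $y_i$ has trace $\emptyset$ or $K$ by
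minimality, hence $K$ by Lemma~\ref{lem:chordal}(a).
Lemma~\ref{lem:hooks}, applied to the triangle $s_0,s_p,q$, gives $k\le2$.

If $x'$ has trace $\{s_p\}$, then $k=0$ gives the hole
$x$-$s_0$-$s_p$-$x'$, while $k=1$ and $k=2$ give $F_{14}$ and $F_{15}$. So
$x'$ has trace $K\setminus s_p$. If $k=2$, then the path together with
$s_p$, $q$ and $s_0$ induces $F_5$. If $k=1$, we have $F_{13}$. So $k=0$,
and $xx'$ and $v_ps_p$ are hooks on $K\setminus s_p$ with no edge between
them. For $p\ge4$, they induce $F_{16}$ with the chain formed by
$K\setminus s_p$ and $v_1,\ldots,v_{p-1}$. For $p=2$, they contradict
Lemma~\ref{lem:hooks} for the triangle $s_0,s_1,v_1$, because
$G\setminus N[v_1]$ is connected. Theorem~\ref{th:main} is proved.
\hfill$\Box$

\section{Minimality of the list}

It is also shown in~\cite{LMP09} that no graph on the list is redundant.
This is not needed for Theorem~\ref{th:main}, but Lemma~\ref{lem:glue}
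makes it quick to verify.

\begin{theorem}
If $F$ is on the list and $u$ is a vertex of $F$, then $F\setminus u$ is a
path graph.
\end{theorem}

\begin{proof}
For $F_0,\ldots,F_5$ and $F_{10}$, Theorem~\ref{th:LB} shows that
$F\setminus u$ is an interval graph, unless $u$ is the added universal
vertex. In that case $F\setminus u$ is not on the list, since it has a
vertex of degree one, or is chordal with at most seven vertices and no
universal vertex. Its proper induced subgraphs are interval graphs, so
Theorem~\ref{th:main} applies.

For the other graphs, take $S$ as in the proof of Theorem~\ref{th:easy}.
Call a graph \emph{starlike} if it can be partitioned into a clique and a
stable set so that each vertex of the clique has at most two neighbors in
the stable set. Such a graph has a model on a star. Every $C^+$ is
starlike, except for the three-vertex component of $F_{13}$, for which it
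is an interval graph. By Lemma~\ref{lem:glue}, it is therefore enough that
the conflict graph of $S\setminus u$ in $F\setminus u$ be bipartite.

The conflict graph in $F$ is an odd cycle plus isolated vertices. Deleting
$u$ creates no conflict: if a component falls apart, then one of its two
parts has a single neighbor in $S$ and conflicts with nothing. Inspection
of the definitions shows that some conflict disappears, except when $\{u\}$
is a full component, or $u$ is the vertex complete to $K$ in the hook of
$F_{12}$, or $u\in\{y_1,y_3\}$ in $F_8$. In these exceptional cases
$F\setminus u$ is starlike, unless $F$ is $F_{13}$. There, let $x$-$y$-$x'$
be the added path on three vertices. The automorphism that reverses the
sequence $y,s_0,\ldots,s_p$ exchanges $u$ with $x'$, and $x'$ is not
exceptional.
\end{proof}

\end{document}
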